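\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{defin}{Definition}
\newcommand{\C}{\mathbb{C}}

\title{The Order of Weak Foci of Polynomial Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far one must go in the sequence of focus quantities to tell a
center from a focus in a real planar system of degree $n$. The known examples
require $n^2+O(n)$ of them, which is also the number of coefficients of the
system. We show that this is not the true growth, by constructing real weak foci
of order $2n^2-O(n^{3/2})$. The same bound holds for saddles with any given
resonance. For systems with homogeneous nonlinearities we obtain
$2n-O(\sqrt n)$ small limit cycles, and we prove that Gin\'e's conjectured number
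$2n-1$ of independent focus quantities is asymptotically correct. No focus
quantity has to be computed.
\end{abstract}

\section{Introduction}

We first recall the setting. The classical facts quoted in this section can be
found in \cite{RS}.

The center problem of Poincar\'e concerns real systems
\begin{equation}\label{real}
\dot u=-v+U(u,v),\qquad \dot v=u+V(u,v),
\end{equation}
where $U,V$ are polynomials of degree at most $n$ without constant and linear
terms. The origin is a center or a focus, and one has to decide which. In the
variables $x=u+iv$, $y=u-iv$, $\tau=it$, system (\ref{real}) becomes the case
$p=q=1$ of the complex system
\begin{equation}\label{cx}
\frac{dx}{d\tau}=px+P(x,y),\qquad \frac{dy}{d\tau}=-qy+Q(x,y).
\end{equation}
Here $p,q$ are coprime positive integers, and $P,Q$ have only terms of degrees
$2,\dots,n$. The center problem for general $p,q$ was posed by
\.Zo\l\c{a}dek \cite{Z}. For every system (\ref{cx}) there is a formal series
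$\Psi=x^qy^p+(\text{terms of higher degree})$ such that
\begin{equation}\label{lyap}
\frac{d\Psi}{d\tau}=g_1\cdot(x^qy^p)^2+g_2\cdot(x^qy^p)^3+\cdots .
\end{equation}
The $g_k$ are polynomials in the coefficients of the system, the {\it focus
quantities}. Their common zeros form the {\it center variety}. By the theorem of
Poincar\'e and Lyapunov, (\ref{real}) has a center exactly when all $g_k$ vanish.

\begin{defin}
The origin has order $K$ if $g_1=\dots=g_{K-1}=0$ and $g_K\ne0$. It is then
called a weak focus of (\ref{real}), or a weak saddle of (\ref{cx}). We denote by
$\omega(n)$ and $\omega_{p,q}(n)$ the largest order that occurs for systems
(\ref{real}) and (\ref{cx}), respectively.
\end{defin}

These numbers are finite by Hilbert's basis theorem. Thus $\omega(n)$ is the
least $K$ for which the equations $g_1=\dots=g_K=0$ solve the center problem in
degree $n$.

Bautin \cite{Bau} proved that $\omega(2)=3$. For even $n$, Bai and Liu \cite{BL}
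found weak foci of order $n^2-n$. Qiu and Yang \cite{QY}, and Llibre and Rabanal
\cite{LR}, obtained order $n^2-1$ in even degree and $(n^2-1)/2$ in odd degree.
The orders $n^2+n-2$ and $(n-1)^2$ have been reached by computer for finitely
many $n$, see \cite{QY,LT}. For weak saddles, lower bounds growing like $n^2$
are given in \cite{DLY,DY}. Dong and Yang \cite{DY} also found indices $k$
growing like $3n^2/2$, and like $2n^2$ if $p=1$, for which $g_k$ is not in the
{\it ideal} $\langle g_1,\dots,g_{k-1}\rangle$. This does not give a system of
order $k$, since $g_k$ may lie in the radical.

System (\ref{real}) has $n^2+3n-4$ coefficients. All the orders just listed are
therefore consistent with the expectation that $\omega(n)$ is asymptotic to the
number of coefficients. In this paper we show that it is not. Put
\[
\ell(n)=\lfloor 2n-9\sqrt n-8\rfloor .
\]

\begin{teo}\label{main}
Let $n\ge30$ be even and $1\le\ell\le\ell(n)$. There is a real system
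(\ref{real}), with $U,V$ homogeneous of degree $n$, which has a weak focus of
order exactly $\ell\,(n-1)$. Consequently, for $n$ of either parity,
\[
\omega(n)\ge 2n^2-O(n^{3/2}).
\]
\end{teo}

The order of a weak focus is tied to the number of limit cycles that can
bifurcate from it. Consider the family
\begin{equation}\label{hom}
\dot u=\lambda u-v+U_n(u,v),\qquad \dot v=u+\lambda v+V_n(u,v),
\end{equation}
where $U_n,V_n$ are forms of degree $n$.

\begin{defin}
A system of the family (\ref{hom}) has cyclicity at least $\ell$ if, for every
neighborhood of the origin, it is a limit of systems (\ref{hom}) with at least
$\ell$ limit cycles in that neighborhood.
\end{defin}

The largest cyclicity is $3$ for $n=2$ \cite{Bau} and $5$ for $n=3$ \cite{Sib}.
Gin\'e \cite{G1} conjectured that systems with homogeneous nonlinearities have
$2n-1$ independent focus quantities, and in \cite{G2} he compared this number
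with the cyclicity for small $n$. To our knowledge, the lower bounds available
for arbitrary $n$ grow like $n$. We prove the following results.

\begin{teo}\label{cyc}
For every $n\ge30$ the family (\ref{hom}) contains a weak focus of cyclicity at
least $\ell(n)$.
\end{teo}

\begin{teo}\label{comp}
Let $n\ge30$ and $p=q=1$. In the space $\C^{2n+2}$ of systems (\ref{cx}) with
$P,Q$ homogeneous of degree $n$, the center variety has a component of dimension
less than $9\sqrt n+11$. The largest number of algebraically independent focus
quantities on this space lies between $\ell(n)$ and $2n+2$.
\end{teo}

\begin{teo}\label{sad}
For fixed coprime $p,q$ we have $\omega_{p,q}(n)\ge2n^2-O(n^{3/2})$.
\end{teo}

We do not obtain upper bounds for $\omega(n)$ or for the cyclicity, and we do
not decide whether the exact value $2n-1$ is correct.

Our starting point is the approach of Jarrah, Laubenbacher and Romanovski
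\cite{JLR}, who read the center conditions off the exponents of the system
without computing focus quantities. Let $p=q=1$. Give the weight $(i,j)$ to the
coefficient of $x^{i+1}y^j$ in $P$ and to that of $x^iy^{j+1}$ in $Q$. The
monomials in the coefficients whose weight has the form $(k,k)$ make up a monoid,
and $g_k$ is a combination of binomials $[\nu]-[\bar\nu]$ of weight $(k,k)$,
where the bar exchanges the roles of $x$ and $y$. It is shown in \cite{JLR} that
these binomials generate a prime ideal, whose variety is the {\it symmetry
component}.

If the nonlinearities are homogeneous, a monomial of degree $e$ and weight
$(k,k)$ satisfies $2k=e(n-1)$. So for even $n$ only
$g_{n-1},g_{2(n-1)},\dots$ can be nonzero, and each equation that we solve
raises the order by $n-1$. These gaps are also used in \cite{QY}. However, the
symmetry component and the Hamiltonian component both have codimension $n$. At
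their points at most $n$ focus quantities have independent differentials, which
leads to orders of size $n^2$.

We work instead at centers that lie on a component of very small dimension. To
prove that the differentials are independent there, we move to a complex center
built from a binomial and use the grading by exponents a second time. It splits
the problem into arithmetic progressions, and this makes a Wronskian estimate
nearly sharp.

The other ingredients are known. Our centers satisfy the composition condition
of Alwash and Lloyd \cite{AL}. Moments as linearized center conditions were
studied by Briskin, Fran\c{c}oise and Yomdin \cite{BFY}, and by monodromy in
\cite{C1}. Gavrilov \cite{Gav} used them to find components of the center variety
of polynomial Abel equations. Batenkov and Binyamini \cite{BB} bounded the
number of vanishing moments by means of a linear differential equation, in the
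spirit of Theorem \ref{gap} below. The passage from independent linear parts to
limit cycles follows \cite{C2}.

\section{Gaps in the Powers of a Binomial}

In this section we prove the algebraic facts on which the construction rests.
For positive integers $a,b,D_+,D_-$ put
\[
\kappa(a,b,D_+,D_-)=\Bigl(1-\frac1a\Bigr)D_++\Bigl(1-\frac1b\Bigr)D_--2(a+b)+5 .
\]

\begin{teo}\label{gap}
Let $a,b$ be coprime and $W=z^a+z^{-b}$. Let $G$ be a nonconstant polynomial such
that $G(W)$ contains no monomial $z^j$ with $-D_+\le j\le D_-$, $j\ne0$. Then
$\deg G\ge\kappa(a,b,D_+,D_-)$.
\end{teo}

\begin{proof}
Put $N=a+b$ and $K=\deg G$. All exponents of $W^k$ are congruent to $ak$ modulo
$N$, and $a$ is invertible modulo $N$. Hence the hypothesis still holds if we
keep only the terms of $G$ whose degree is congruent to $K$. After doing so and
subtracting a constant, we have
\[
G(W)=E(z)+F(z),\qquad E\in z^{j_1}\C[z^N],\quad F\in z^{-j_2}\C[z^{-N}],
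\]
with $j_1>D_-$ and $j_2>D_+$. The polynomial $E$ has a pole at $\infty$ and none
at $0$. So it is not a rational function of $W$.

Let $z_1(h),\dots,z_N(h)$ be the roots of $W(z)=h$. For finite $h$ they are
finite and nonzero. The critical points of $W$ in $\C^*$ are the $N$ roots of
$z^N=b/a$. They are simple, and the critical values $(1+b/a)z^{-b}$ are distinct
because $\gcd(b,N)=1$. Thus the monodromy group of the roots is transitive and
generated by transpositions, so it is the symmetric group $S_N$.

Consider the space of germs
\[
{\cal E}=\Bigl\{\sum_{i=1}^N\gamma_iE(z_i(h)) \Bigm| \gamma_i\in\C,\
\sum\gamma_i=0\Bigr\}.
\]
The vectors $\gamma$ that give the zero germ form an $S_N$-invariant subspace of
the hyperplane $\sum\gamma_i=0$. This subspace is proper, since $E$ is not a
function of $W$. The hyperplane is an irreducible representation, so the subspace
is zero and $\dim{\cal E}=N-1$. Let $\Delta\not\equiv0$ be the Wronskian of a
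basis of $\cal E$. Monodromy changes it at most by a sign, so $\Delta^2$ is a
rational function of $h$.

The finite poles of $\Delta^2$ are among the critical values. Near a critical
value $h_0$, the space $\cal E$ has a basis consisting of $N-2$ holomorphic
functions and one holomorphic function multiplied by $(h-h_0)^{1/2}$. The
Wronskian involves derivatives of order at most $N-2$, so
$\Delta=O(|h-h_0|^{5/2-N})$. It follows that
$\Delta^2\prod_{h_0}(h-h_0)^{2N-5}$ is a nonzero polynomial. Therefore
\begin{equation}\label{lower}
|\Delta|\ge c\,|h|^{N(5/2-N)}
\end{equation}
for some $c>0$ and all large $h$.

We now choose a basis of $\cal E$ near $h=\infty$, where $b$ roots tend to $0$ and
$a$ roots tend to $\infty$. Put $t=h^{-1/b}$. The equation $z=t(1+z^N)^{1/b}$ has
a solution $\zeta(t)\in t\,\C\{t^N\}$, and the small roots are $\zeta(\eta t)$
with $\eta^b=1$. The functions
\[
\frac1b\sum_{\eta^b=1}\eta^{-\rho}E(\zeta(\eta t)),\qquad \rho=1,\dots,b-1,
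\]
form a basis of the part of $\cal E$ that involves only small roots. The
$\rho$th of them consists of the terms of $E(\zeta(t))$ with exponent congruent
to $\rho$ modulo $b$. So their orders in $t$ are distinct members of the
progression $j_1,j_1+N,j_1+2N,\dots$, and their orders in $1/h$ add up to at least
\[
\Bigl(1-\frac1b\Bigr)D_-+N\,\frac{(b-1)(b-2)}{2b}.
\]
At the large roots we have $E(z_i)=G(h)-F(z_i)$, and $G(h)$ cancels when the
coefficients add up to zero. The same argument, applied to $F$, gives $a-1$
functions whose orders in $1/h$ add up to at least
\[
\Bigl(1-\frac1a\Bigr)D_++N\,\frac{(a-1)(a-2)}{2a}.
\]
We complete the basis with the difference of the values of $E$ at one large and
one small root, which is $O(|h|^K)$.

All these functions are convergent Puiseux series, and each differentiation
lowers the exponent of $h$ by one. Moreover,
\[
N\,\frac{(a-1)(a-2)}{2a}+N\,\frac{(b-1)(b-2)}{2b}
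=\frac{N(N-6)}2+\frac{N^2}{ab}\ge\frac{N(N-6)}2+4 .
\]
Comparing with (\ref{lower}), we get
\[
N\Bigl(\frac52-N\Bigr)\le K-\Bigl(1-\frac1a\Bigr)D_+-\Bigl(1-\frac1b\Bigr)D_-
-\frac{N(N-6)}2-4-\frac{(N-1)(N-2)}2 .
\]
The terms in $N^2$ cancel, and what remains is $K\ge\kappa(a,b,D_+,D_-)$.
\end{proof}

Now fix a positive integer $\sigma$. For positive integers $d_+,d_-$ with
$d_+\equiv-d_-\pmod\sigma$, let $T=T(d_+,d_-)$ be the complex span of the monomials
\[
z^j,\qquad -d_-\le j\le d_+,\quad j\equiv d_+ \pmod\sigma .
\]
We call a Laurent polynomial {\it real} if it is real on the circle $|z|=1$. We
call an integer $k\ge1$ {\it admissible} if $k\equiv-1\pmod\sigma$. The {\it
moments} of a pair $(f,g)\in T\times T$ are
\[
\mu_k(f,g)=\oint_{|z|=1}g\,d(f^k),\qquad k\ge1 .
\]

\begin{lem}\label{div}
Let $W\in T$ have highest exponent $a>0$ and lowest exponent $-b<0$. Let $s\ge1$
satisfy $s\equiv1\pmod\sigma$, $sa\le d_+$ and $sb\le d_-$. Then $W^s\in T$ and
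\[
T+W^{s-1}T=T\bigl(d_++(s-1)a,\;d_-+(s-1)b\bigr).
\]
\end{lem}

\begin{proof}
All exponents of $W^{s-1}$ are multiples of $\sigma$. This gives $W^s\in T$ and
the inclusion of the left side in the right side. Let $z^j$ be a monomial of the
right side with $j>d_+$. Then $z^{j-(s-1)a}\in T$. The product
$z^{j-(s-1)a}W^{s-1}$ has highest exponent $j$ and lowest exponent
$j-(s-1)(a+b)>-d_-$. By induction on $j$, the monomial $z^j$ lies in the left
side. The exponents $j<-d_-$ are treated in the same way.
\end{proof}

\begin{teo}\label{ind}
Let $a,b$ be coprime positive integers with $a\equiv-b\equiv d_+\pmod\sigma$, and
let $s\ge1$, $s\equiv1\pmod\sigma$. Assume one of the following.
\begin{enumerate}
\item $sa\le d_+$ and $sb\le d_-$. In this case put $D_+=d_++(s-1)a$ and
$D_-=d_-+(s-1)b$.
\item $d_+=d_-$, $a\ge b$ and $sa\le d_+$. In this case put $D_+=D_-=d_++(s-1)a$.
\end{enumerate}
Then there is a point $(W,W^s)\in T\times T$ at which all moments vanish and the
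differentials $d\mu_k$, for admissible $k<\kappa(a,b,D_+,D_-)$, are linearly
independent. In the second case $W$ can be taken real.
\end{teo}

\begin{proof}
The forms $W^sd(W^k)$ are exact, so the moments vanish at $(W,W^s)$. Integrating
by parts, we find that at this point
\[
d\mu_k(\delta f,\delta g)=\oint\bigl(\delta g-sW^{s-1}\delta f\bigr)\,d(W^k).
\]
We take $W$ with extreme exponents $a,-b$ in the first case and $a,-a$ in the
second. By Lemma \ref{div} it is then enough that the functionals
\begin{equation}\label{fun}
\varphi\longmapsto\oint\varphi\,d(W^k),\qquad k\text{ admissible},\quad
k<\kappa(a,b,D_+,D_-),
\end{equation}
be independent on $T(D_+,D_-)$.

First let $W=z^a+z^{-b}$. A nontrivial relation among the functionals gives a
nonconstant polynomial $G$, of degree less than $\kappa$ and with only admissible
exponents, such that $\oint z^j\,dG(W)=0$ for all $z^j\in T(D_+,D_-)$. For
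$j\ne0$ this says that $z^{-j}$ does not occur in $G(W)$. All exponents of $G(W)$
are congruent to $-d_+$ modulo $\sigma$. Hence $G(W)$ has no nonzero exponent in
$[-D_+,D_-]$, which contradicts Theorem \ref{gap}. So the functionals (\ref{fun})
are independent for this $W$ in both cases, and the first case is proved.

In the second case the binomial lies in $T(a,a)$. The matrix of the functionals
(\ref{fun}) depends polynomially on $W\in T(a,a)$. Therefore they are independent,
and the coefficients of $z^{\pm a}$ are nonzero, on a nonempty Zariski open subset
of $T(a,a)$. The space $T(a,a)$ is the complexification of the space of its real
elements, so this subset contains a real $W$.
\end{proof}

\section{Moments and Weak Foci of High Order}

We now turn the moments into focus quantities. Put $d=n-1$. The substitution
$x=z^p$, $y=z^{-q}$ identifies the forms of degree $d$ in $x,y$ with the space
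$T=T(pd,qd)$ for $\sigma=p+q$. Given $f,g\in T$, let $A$ and $B$ be the forms
which correspond to $pg+zf'/d$ and $qg-zf'/d$. Consider the system
\begin{equation}\label{fg}
\frac{dx}{d\tau}=x\bigl(p+A(x,y)\bigr),\qquad
\frac{dy}{d\tau}=-y\bigl(q+B(x,y)\bigr).
\end{equation}
It has homogeneous nonlinearities of degree $n$. In the variables $r,z$ defined by
$x=rz^p$, $y=rz^{-q}$ it reads
\[
\frac{dr}{d\tau}=\frac{zf'(z)}{d}\,r^{d+1},\qquad
\frac{dz}{d\tau}=z\bigl(1+g(z)r^d\bigr).
\]
If $p=q=1$ and $f,g$ are real, then $B=\bar A$ for $y=\bar x$. In this case
(\ref{fg}) is the complex form of a real system (\ref{hom}) with $\lambda=0$, and
$r$ and $z=e^{i\theta}$ give its polar coordinates.

The function $H=r^{-d}+f(z)$ satisfies
\begin{equation}\label{H}
\frac{dH}{dz}=\frac{g\,f'}{H-f+g}.
\end{equation}
For large $H$ we follow the solutions of (\ref{H}) once around the unit circle,
starting at $z=1$. This gives a return map
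\[
H\longmapsto H+\sum_{k\ge1}c_k(f,g)\,H^{-k}.
\]

\begin{pro}\label{ret}
1) The $c_k$ are polynomials on $T\times T$, they are real when $f,g$ are real,
and
\[
c_k(f,\varepsilon g)=\frac\varepsilon k\,\mu_k(f,g)+O(\varepsilon^2).
\]

2) All focus quantities of (\ref{fg}) vanish if and only if all $c_k$ vanish.
Otherwise, if $c_k$ is the first nonzero coefficient, the origin has order
$(k+1)d/(p+q)$. In particular, this number is an integer.
\end{pro}

\begin{proof}
1) Expand the solution of (\ref{H}) in powers of the inverse of its initial value.
The coefficients are found by successive integrations along the circle, so they
are polynomials in $(f,g)$, and they are real for real $f,g$. For $g=0$ the
solution is constant. Hence the part of the increment of $H$ that is linear in $g$
equals
\[
\oint\frac{g\,df}{H-f}=\sum_{k\ge1}H^{-k}\oint g f^{k-1}df .
\]

2) If $c_k$ is the first nonzero coefficient, the increment of $r$ after one
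turn is
\begin{equation}\label{disp}
-\frac{c_k}{d}\,r^{(k+1)d+1}+\cdots .
\end{equation}
Suppose that the origin has order $K$, and truncate $\Psi$ at a sufficiently high
degree. We have $x^qy^p=r^{p+q}$. During one turn $r$ changes by a factor $1+O(r)$,
and $d\tau=(1+O(r))\,dz/z$. By (\ref{lyap}), the increment of $\Psi$ is
$2\pi i\,g_K\,r^{(p+q)(K+1)}(1+O(r))$. Since $\Psi=r^{p+q}(1+O(r))$ at $z=1$, the
increment of $r$ has order exactly $(p+q)K+1$. If all focus quantities vanish, the
same computation shows that this increment vanishes to every order. Comparison
with (\ref{disp}) completes the proof.
\end{proof}

Let $k_1<k_2<\cdots$ be the positive integers $k$ for which $p+q$ divides
$(k+1)d$. By Proposition \ref{ret}, the first nonzero coefficient of the return
map is always one of the $c_{k_i}$.

\begin{teo}\label{lift}
Suppose that $\mu_{k_1},\dots,\mu_{k_\ell}$ vanish at a point $(f_0,g_0)$ and have
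independent differentials there. Then some system (\ref{fg}) has order exactly
$(k_\ell+1)d/(p+q)$. If $p=q=1$ and $f_0,g_0$ are real, this system can be taken
real and of cyclicity at least $\ell$ in the family (\ref{hom}).
\end{teo}

\begin{proof}
Choose an affine subspace $L$ of dimension $\ell$ through $(f_0,g_0)$ on which the
differentials remain independent. In the real case we take a real affine subspace
of real pairs. By Proposition \ref{ret}, the map
\[
\Phi_\varepsilon(f,g)=\Bigl(\frac{k_i}{\varepsilon}\,
c_{k_i}(f,\varepsilon g)\Bigr)_{i=1,\dots,\ell}
\]
is polynomial in $(\varepsilon,f,g)$, and $\Phi_0=(\mu_{k_1},\dots,\mu_{k_\ell})$.
Apply the inverse function theorem to
$(\varepsilon,f,g)\mapsto(\varepsilon,\Phi_\varepsilon(f,g))$. We find that, for a
small real $\varepsilon\ne0$, the map $\Phi_\varepsilon$ sends an open subset of
$L$ diffeomorphically onto a neighborhood of $0$. Thus we have a continuous
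family of systems (\ref{fg}) in which $c_{k_1},\dots,c_{k_\ell}$ take any
prescribed small values.

Take the values $(0,\dots,0,\delta_\ell)$ with $\delta_\ell\ne0$. Then $c_{k_\ell}$
is the first nonzero coefficient, and Proposition \ref{ret} gives the order.

In the real case, by (\ref{disp}), the increment of $r$ has the sign of
$-\delta_\ell$ at some radius $r_\ell>0$, which may be taken as small as we wish.
Pass to the values $(0,\dots,0,\delta_{\ell-1},\delta_\ell)$, where
$\delta_{\ell-1}\delta_\ell<0$ and $\delta_{\ell-1}$ is so small that the sign at
$r_\ell$ is kept. The first nonzero coefficient is now $c_{k_{\ell-1}}$, so the
increment has the opposite sign at some $r_{\ell-1}<r_\ell$. Continue in this way
down to $\delta_1$. Finally, a small $\lambda$ with the sign of $\delta_1$ gives one
more change of sign. The increment is analytic in $r$ and changes sign at least
$\ell$ times on $(0,r_\ell)$. Hence the system has at least $\ell$ limit cycles
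there.
\end{proof}

{\it Proof of Theorems \ref{main} and \ref{cyc}.}
Let $p=q=1$ and $d=n-1\ge29$. Choose an integer $\beta\equiv d\pmod2$ with
$|\beta-\sqrt d|\le1$. Put $m=\beta+2$, let $s$ be the largest odd integer with
$sm\le d$, and put $D=d+(s-1)m$. Since $(s+2)m\ge d+1$, we have
\[
2d-3\beta-5\le D<2d .
\]
The convex function $5\beta+4d/\beta$ is at most $9\sqrt d+2$ at
$\beta=\sqrt d\pm1$, and hence between these points. So every $\ell\le\ell(n)$
satisfies
\begin{equation}\label{ell}
\ell\le2d-9\sqrt d-6\le D-\frac{2D}{\beta}-2\beta+1 .
\end{equation}

Let $n$ be even. Then $d$ is odd and $k_i=2i-1$. We apply the second case of
Theorem \ref{ind} with $\sigma=2$, $d_\pm=d$, $a=m$ and $b=\beta$. By (\ref{ell}),
\[
\kappa>2D-\frac{2D}\beta-4\beta+1\ge2\ell-1=k_\ell .
\]
Theorem \ref{lift} gives a real weak focus of order $\ell d$ and of cyclicity at
least $\ell$.

Let $n$ be odd. Then $d$ is even, $k_i=i$, and $T$ consists of Laurent polynomials
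in $w=z^2$. Passing from $z$ to $w$ only divides the moments by $2$. We apply the
second case of Theorem \ref{ind} in the variable $w$, with $\sigma=1$,
$d_\pm=d/2$, $a=m/2$ and $b=\beta/2$. Now $D_\pm=D/2$, and by (\ref{ell})
\[
\kappa>D-\frac{2D}\beta-2\beta+3>\ell=k_\ell .
\]
Theorem \ref{lift} again gives cyclicity at least $\ell$.

Finally, the bound for $\omega(n)$ with $n$ odd follows from
$\omega(n)\ge\omega(n-1)$. \qed

\medskip
In a given even degree one does better by choosing the integers by hand. For
this purpose we collect the steps of the proof.

\medskip
\centerline{\bf Weak Focus Construction}

\smallskip\noindent
{\bf Input:} An even degree $n$ and odd positive integers $a>b$ and $s$, with
$\gcd(a,b)=1$ and $sa\le n-1$.

\smallskip\noindent
{\bf Output:} A real weak focus of degree $n$ and order $\ell\,(n-1)$, for any
$\ell\ge1$ with $2\ell-1<\kappa(a,b,D,D)$, where $D=n-1+(s-1)a$.

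\begin{enumerate}
\item Choose a generic real trigonometric polynomial $W$ of degree $a$ with only
odd harmonics.
\item Take the system (\ref{fg}) with $(f,g)=(W,\varepsilon W^s)$, where
$\varepsilon\ne0$ is small.
\item Near this system solve $c_1=c_3=\dots=c_{2\ell-3}=0$, $c_{2\ell-1}=\delta$,
where $\delta\ne0$ is small.
\end{enumerate}

For example, let $n=36$, $a=5$, $b=3$ and $s=7$. Then $D=65$ and
$\kappa=84\frac13$, so we may take $\ell=42$. Hence
\[
\omega(36)\ge1470 .
\]
A system (\ref{real}) of degree $36$ has $1400$ coefficients, and the bound
$n^2-1$ of \cite{QY,LR} equals $1295$.

\section{Applications to the Center Variety and to Resonant Saddles}

For homogeneous nonlinearities of degree $n$, the dimension formula of \cite{JLR}
shows that the symmetry component has dimension $n+2$. The centers used above
lie on much smaller components.

\medskip
{\it Proof of Theorem \ref{comp}.}
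Take $W$ and $s$ from the proof of Theorems \ref{main} and \ref{cyc}, with
$\ell=\ell(n)$. For $(f,g)=(W,\varepsilon W^s)$, equation (\ref{H}) becomes
\[
\frac{dH}{dW}=\frac{\varepsilon W^s}{H-W+\varepsilon W^s}.
\]
A solution with a large initial value is a holomorphic function of $W$ on a disc
containing the image of the unit circle. So the return map is the identity, and
this system lies on some irreducible component $C$ of the center variety.

The preimage of $C$ under the linear map $T\times T\to\C^{2n+2}$ given by
(\ref{fg}) has codimension at most $\operatorname{codim}C$ at each of its points.
The functions $c_{k_1},\dots,c_{k_\ell}$ vanish on this preimage. For small
$\varepsilon\ne0$ their differentials at $(W,\varepsilon W^s)$ are independent, by
the first part of Proposition \ref{ret}. Therefore
$\operatorname{codim}C\ge\ell(n)$, and
\[
\dim C\le2n+2-\ell(n)<9\sqrt n+11 .
\]

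Now choose finitely many focus quantities that define the center variety. They
give a polynomial map on $\C^{2n+2}$, and $C$ is a component of one of its
fibers. By the theorem on the dimension of fibers, the image has dimension at
least $\operatorname{codim}C$. So at least $\ell(n)$ focus quantities are
algebraically independent. The upper bound $2n+2$ is the number of variables.
\qed

\medskip
For complex saddles no reality condition is needed, and the binomial itself can
serve as $W$.

\medskip
{\it Proof of Theorem \ref{sad}.}
Put $\sigma=p+q$. The implied constants below depend only on $p$ and $q$. After
lowering $n$ by less than $\sigma$, we may assume that $d=n-1$ is prime to
$\sigma$. Then $k_i=\sigma i-1$, and these are exactly the admissible integers.

Since $\gcd(q,\sigma)=1$, there is an integer $t$ with
\[
t\equiv d\pmod\sigma,\qquad q\mid t,\qquad \sqrt d\le t<\sqrt d+q\sigma .
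\]
Put $a=pt-\sigma$, $b=qt$, $d_+=pd$ and $d_-=qd$. For large $d$ we have $a>0$, and
$a\equiv-b\equiv d_+\pmod\sigma$. Also $\gcd(a,t)=\gcd(\sigma,d)=1$ and $q\mid t$,
so $a$ and $b$ are coprime.

Let $s$ be the largest integer with $s\equiv1\pmod\sigma$ and $st\le d$. The first
case of Theorem \ref{ind} applies, with
\[
D_+=2pd-O(\sqrt d),\qquad D_-=2qd-O(\sqrt d),\qquad \kappa=2\sigma d-O(\sqrt d).
\]
Hence $k_\ell<\kappa$ for some $\ell=2d-O(\sqrt d)$. By Theorem \ref{lift} there is a
weak saddle of order $\ell d=2n^2-O(n^{3/2})$. \qed

\end{document}
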